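\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\sc #1.}\quad}{\hfill$\Box$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\w}{\omega}
\renewcommand{\a}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sharp $L^p$ bounds for the velocity of vortex sheets with power-law circulation}
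\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider planar vorticities with $\w(B(0,r))=cr^\a$. For $0<\a<1$, the kinetic energy in $B(0,r)$ is known to be largest when $\w$ is carried by a half-line. We prove that the half-line is the only maximizer of the $L^p$ norm of the velocity in $B(0,r)$ for every non-integer $\a>0$ and all $p$ up to an exponent $p_\a>2$, even among signed measures. For nonnegative measures and $\a\le1/8$ this holds for every $p$ for which the norm is finite. On the other hand, the half-line is never a maximizer for $p>4(\pi+1)/(\pi+2)$, and no $p>2$ works for all $\a$ at once. We also obtain a sharp BMO estimate on circles and a sharp energy bound for integer $\a$, the case of Prandtl spirals.
\end{abstract}

\section{Introduction}

This paper deals with two-dimensional incompressible flows whose vorticity is a measure obeying the power law
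\begin{equation}\label{law}
\w(B(0,r))=cr^\a,\qquad r>0,
\end{equation}
where $c,\a>0$. The law is typical of self-similar spirals of vorticity. Kaden's original spiral has $\a=1/2$ and Prandtl's has $\a=2$, see \cite{CS}. Cie\'slak and Szuma\'nska \cite{CS} showed that nonnegative measures satisfying \eqref{law} are locally in $H^{-1}$, and Jamr\'oz \cite{J} treated more general radial distributions. The sharp result is due to Cie\'slak, Oleszkiewicz, Preisner and Szuma\'nska \cite[Theorem 1.1]{COPS}. If $\w\ge0$ satisfies \eqref{law} with $0<\a<1$, then its Biot--Savart velocity $v$ obeys
\begin{equation}\label{old}
\frac{c^2}{4\pi\a}\,r^{2\a}\le\int_{B(0,r)}|v|^2\,dx\le\frac{c^2\a\pi}{4\sin^2(\pi\a)}\,r^{2\a}.
\end{equation}
The lower bound is attained by the rotation-invariant measure $\w_\infty$ satisfying \eqref{law}. The upper bound is attained by the measure $\w_0$ with density $c\a x_1^{\a-1}$ on the positive half-line.

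We ask how far the extremality of $\w_0$ extends, both in $\a$ and in the exponent of integrability. Let $\cA$ be the class of nonnegative measures satisfying \eqref{law}. Let $\cB\supset\cA$ be the class of real, locally finite measures such that
\[
|\w|\big(\{a\le|x|<b\}\big)\le c\,(b^\a-a^\a),\qquad 0\le a<b.
\]
For $\a\ge1$ the Biot--Savart integral need not converge. Identifying $\R^2$ with $\CC$, for non-integer $\a$ we set
\begin{equation}\label{BS}
\ov{v(z)}=\frac1{2\pi i}\int_\CC\Big(\frac zu\Big)^N\frac{d\w(u)}{z-u},\qquad N=\lfloor\a\rfloor .
\end{equation}
This is the usual law when $\a<1$. In general it gives the only divergence-free field with vorticity $\w$ and the natural growth (Proposition \ref{unique}). For integer $\a$ we use \eqref{BS} with $N=\a$ for $|u|\ge1$ and $N=\a-1$ for $|u|<1$. Throughout the paper
\[
\kappa=2+p(\a-1).
\]
If $\w\in\cA$, then $v\in L^p_{loc}$ exactly when $\kappa>0$, see Section \ref{sec2}. Our main result is the following.

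\begin{thm}\label{main}
For every non-integer $\a>0$ there is $p_\a>2$ with the following property. If $0<p\le p_\a$, $\kappa>0$ and $\w\in\cB$, then
\begin{equation}\label{upper}
\int_{B(0,r)}|v|^p\,dx\le\frac{2\pi}{\kappa}\left(\frac{c\a}{2|\sin(\pi\a)|}\right)^pr^\kappa,\qquad r>0.
\end{equation}
Equality holds for some $r$ if and only if $\w$ or $-\w$ is a rotation of $\w_0$. Moreover, for $\w\in\cA$ and all $p\ge1$ with $\kappa>0$,
\begin{equation}\label{lower}
\int_{B(0,r)}|v|^p\,dx\ge\frac{2\pi}\kappa\Big(\frac c{2\pi}\Big)^pr^\kappa,
\end{equation}
with equality for $\w_\infty$.
\end{thm}

The case $p=2$, $\a<1$, $\w\in\cA$ is \eqref{old}. For the measures considered in \cite{COPS} we can give explicit exponents.

\begin{thm}\label{explicit}
Let $0<\a<1$ and $\w\in\cA$. Then \eqref{upper} holds, with the same cases of equality, whenever $\kappa>0$ and
\[
0<p\le2+\max\Big\{\frac{1-\a}4,\frac1{20}\Big\}.
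\]
If $\a\le1/8$, it holds for all $0<p<2/(1-\a)$, that is, for every $p$ for which the integral is finite.
\end{thm}

It is natural to expect \eqref{upper} whenever $\kappa>0$. This is false.

\begin{thm}\label{false}
Let $p_*=4(\pi+1)/(\pi+2)=3.222\ldots$
\begin{itemize}
\item[(a)] If $\a>0$ is not an integer, $p>p_*$ and $\kappa>0$, then \eqref{upper} fails for some $\w\in\cA$ carried by a curve which is smooth away from the origin.
\item[(b)] For every $p>2$ there are a non-integer $\a$ with $\kappa>0$ and a measure $\w\in\cA$ for which \eqref{upper} fails.
\end{itemize}
\end{thm}

Thus \eqref{upper} holds for all non-integer $\a$ simultaneously if and only if $p\le2$. In the class $\cA$, the half-line is extremal in the whole range of integrability if $\a\le1/8$, and it is not if $\a>\pi/(2\pi+2)=0.379\ldots$ We do not decide the intermediate values of $\a$, and we do not determine the largest possible $p_\a$.

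For $p\le2$ the proof of \eqref{upper} is a short extension of the argument in \cite{COPS}. On each circle, the Fourier coefficients of $v$ are majorized by those for $\w_0$. The same idea was used by Miles and Shea \cite{MS} for $\log|f|$ with $f$ meromorphic. For $p>2$ the inequality is false on individual circles (Remark \ref{circles}), so different radii have to compensate each other. We use two tools. The first is a stability estimate for \eqref{old} (Proposition \ref{stab}). The second is a sharp endpoint bound, which we now state.

For $g\in L^2(\T)$ let $P[g]$ be its Poisson extension to the unit disc, and put
\[
V_g=P[|g|^2]-|P[g]|^2,\qquad \|g\|_*=\sup V_g^{1/2}.
\]
This is the Garsia seminorm, an equivalent norm on BMO.

\begin{thm}\label{bmo}
Let $\a>0$, let $n_0$ be an integer nearest to $\a$, and let $\w\in\cB$. Then for every $r>0$
\[
\Big\|\theta\mapsto e^{i(1-n_0)\theta}\,\ov{v(re^{i\theta})}\Big\|_*\le\frac{c\a}2\,r^{\a-1},
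\]
with equality for $\w_0$.
\end{thm}

Section \ref{sec2} expresses the velocity through moments of vorticity. In Section \ref{sec3} we first derive Theorems \ref{main} and \ref{explicit} from two propositions. Their proofs, and that of Theorem \ref{bmo}, are postponed to Subsections \ref{sub1} and \ref{sub2}. Theorem \ref{false} is proved in Section \ref{sec4}. The last section concerns Kaden spirals and integer $\a$.

\medskip
\noindent{\bf Notation.} We write $\T=\R/2\pi\Z$ and $\av g=(2\pi)^{-1}\int_\T g\,d\theta$. The letter $C$ denotes positive constants depending only on $\a$, unless stated otherwise. The exponent $\a$ is not an integer unless we say so.

\section{Velocity and moments of vorticity}\label{sec2}

Let $\w\in\cB$. Disintegrating with respect to $s=\ln|u|$, we have
\[
\int g\,d\w=c\a\int_\R e^{\a s}\int_\T g(e^{s+i\varphi})\,d\w_s(\varphi)\,ds,
\]
where the $\w_s$ are real measures of total variation at most $1$. For $\w\in\cA$ they are probability measures. We write $\w_s=\E\,\sigma_s\delta_{\varphi_s}$, with a random sign $\sigma_s$ and a random angle $\varphi_s$. This is always possible, since any missing mass can be split equally between $\delta_0$ and $-\delta_0$. For $\w\in\cA$ we take $\sigma_s=1$. For $n\in\Z$ put
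\[
y_n(s)=\sigma_se^{in\varphi_s},\qquad Y_n(s)=\E\,y_n(s),\qquad a_n=\frac\a{n+\a},\qquad\la_n=|n+\a|.
\]
Let $\eta_{n,t}$ be the probability measure $\la_ne^{-\la_n|s-t|}ds$, on $\{s<t\}$ if $n+\a>0$ and on $\{s>t\}$ if $n+\a<0$. Define
\[
X_n(t)=\int Y_n\,d\eta_{n,t},\qquad\text{so that}\quad|X_n(t)|\le1.
\]
For $\a<1$ these are the inner and outer moments of \cite{COPS}, divided by their values for $\w_0$. Finally, we normalize the velocity by
\[
F(t,\theta)=\frac{2\pi i\,z\,\ov{v(z)}}{c|z|^\a},\qquad z=e^{t+i\theta}.
\]
Then
\begin{equation}\label{polar}
\int_{B(0,r)}|v|^p\,dx=2\pi\Big(\frac c{2\pi}\Big)^p\int_{-\infty}^{\ln r}e^{\kappa t}\av{|F(t,\cdot)|^p}\,dt.
\end{equation}

\begin{lem}\label{fourier}
For every $t$, the function $F(t,\cdot)$ is integrable and has the Fourier series $\sum_na_nX_n(t)e^{-in\theta}$. If $\a$ is an integer, the same is true with the term $n=-\a$ replaced by $\a e^{i\a\theta}\int_0^tY_{-\a}(s)\,ds$.
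\end{lem}

\begin{proof}
By \eqref{BS},
\begin{equation}\label{kernel}
F(t,\theta)=\a\int_\R e^{\a(s-t)}\int_\T\Psi\big(s-t+i(\varphi-\theta)\big)\,d\w_s(\varphi)\,ds,\qquad\Psi(\xi)=\frac{e^{-N\xi}}{1-e^\xi}.
\end{equation}
The function $s\mapsto e^{\a s}\av{|\Psi(s+i\,\cdot)|}$ has a logarithmic singularity at $0$ and decays exponentially at $\pm\infty$. So Fubini's theorem applies. It remains to insert
\[
\Psi(\xi)=\sum_{n\ge-N}e^{n\xi}\quad(\re\xi<0),\qquad\Psi(\xi)=-\sum_{n<-N}e^{n\xi}\quad(\re\xi>0).
\]
For integer $\a$ we argue in the same way, with $N=\a$ for $s\ge0$ and $N=\a-1$ for $s<0$. The mode $n=-\a$ then occurs with a plus sign for $0<s<t$ and with a minus sign for $t<s<0$.
\end{proof}

By the Hausdorff--Young inequality, $F(t,\cdot)$ is bounded in $L^q(\T)$, uniformly in $t$, for each $q<\infty$. Hence \eqref{polar} is finite if $\kappa>0$. For $\w\in\cA$ we have $\av F=a_0X_0=1$, so $\av{|F|^p}\ge1$ for $p\ge1$, while $F\equiv1$ for $\w_\infty$. This proves \eqref{lower}, and it shows that \eqref{polar} is infinite for $\w\in\cA$ and $\kappa\le0$.

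For $\w_0$ all the $X_n$ equal $1$, and $F$ becomes
\begin{equation}\label{F0}
F_0(\theta)=\sum_{n\in\Z}a_ne^{-in\theta}=\frac{\pi\a}{\sin(\pi\a)}\,e^{i\a(\theta-\pi)},\qquad0<\theta<2\pi .
\end{equation}
This function has constant modulus $M=\pi\a/|\sin(\pi\a)|$, and $\sum a_n^2=M^2$.

\begin{prop}\label{unique}
The field \eqref{BS} is the only one satisfying $\mathrm{div}\,v=0$ and $\mathrm{curl}\,v=\w$ in the sense of distributions, together with $\sup_{r>0}r^{-\a-1}\int_{B(0,r)}|v|\,dx<\infty$.
\end{prop}

\begin{proof}
The kernel in \eqref{BS} equals $(z-u)^{-1}+\sum_{k=1}^Nz^{k-1}u^{-k}$. Therefore, in $B(0,R)$, $\ov v$ is the conjugate Biot--Savart velocity of $\w|_{B(0,2R)}$ plus a holomorphic function. This gives the two equations. The growth bound follows from \eqref{polar} with $p=1$. Two such fields differ by the conjugate of an entire function whose $k$-th Taylor coefficient is $O(r^{\a-1-k})$ uniformly in $r>0$. Since $\a\notin\Z$, this function vanishes.
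\end{proof}

We shall measure the distance from the half-line by
\[
d_n(t)=1-|X_n(t)|^2,\qquad D(t)=M^2-\av{|F(t,\cdot)|^2}=\sum_na_n^2d_n(t).
\]
Taking the random variables at different arguments to be independent, put
\[
\Delta_n(s,s')=\E|y_n(s)-y_n(s')|^2=2-2\re Y_n(s)\ov{Y_n(s')}.
\]
Then $\Delta_{-n}=\Delta_n$ and
\begin{equation}\label{dn}
d_n(t)=\frac12\iint\Delta_n\,d\eta_{n,t}\,d\eta_{n,t}.
\end{equation}
Since $y_n=y_k^{k+1-n}y_{k+1}^{n-k}$ and all these numbers are unimodular, we also have
\begin{equation}\label{modes}
\Delta_n\le C_{n,k}(\Delta_k+\Delta_{k+1}),\qquad n,k\in\Z.
\end{equation}

\begin{lem}\label{rigid}
We have $D(t)=0$ for almost all $t<0$ if and only if $\w$ or $-\w$ is a rotation of $\w_0$.
\end{lem}

\begin{proof}
Suppose that $D=0$ a.e.\ on $(-\infty,0)$. For $k>\a$ apply \eqref{dn} with $n=-k$ and let $t\to-\infty$. We get $\Delta_k=0$ a.e.\ in $\R^2$. By \eqref{modes}, $\Delta_0=\Delta_1=0$ a.e. Hence $(\sigma_s,\varphi_s)$ is, for almost all $s$, one and the same deterministic pair. The converse is clear.
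\end{proof}

\section{Estimates of the $L^p$ norm}\label{sec3}

A dilation of $\w$, with the mass rescaled so that $c$ is preserved, translates $F$ in $t$. It is therefore enough to treat $r=1$, and by \eqref{polar} the bound \eqref{upper} reads
\begin{equation}\label{goal}
\int_{-\infty}^0e^{\kappa t}\big(\av{|F(t,\cdot)|^p}-M^p\big)\,dt\le0.
\end{equation}
Put
\[
S(t)=\av{(|F(t,\cdot)|-M)^2},\qquad K=|\sin(\pi\a)|,\qquad J=\int_{-\infty}^0e^{\kappa t}D(t)\,dt.
\]
The first proposition concerns a single circle. The second says that, after integration, the loss of kinetic energy controls $S$.

\begin{prop}\label{circle}
For $\w\in\cB$, $2\le p\le3$ and every $t$,
\[
\av{|F|^p}\le M^p-\frac p2M^{p-2}\Big(D-(p-2)\big(1+(p-1)K\big)S\Big).
\]
\end{prop}

\begin{prop}\label{stab}
Let $2\le p\le3$ and $\kappa>0$. Then $\int_{-\infty}^0e^{\kappa t}S(t)\,dt\le\Lambda J$, where
\begin{itemize}
\item[(a)] $\Lambda$ depends only on $\a$, for $\w\in\cB$;
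\item[(b)] $\Lambda=2(1+\a^2)/(1-\a^2)$, for $\w\in\cA$ and $\a<1$;
\item[(c)] $\Lambda=9$, for $\w\in\cA$ and $4/5\le\a<1$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorems \ref{main} and \ref{explicit}]
The lower bound was proved in Section \ref{sec2}. For $p\le2$, H\"older's inequality gives $\av{|F|^p}\le(M^2-D)^{p/2}$. This yields \eqref{goal}, and Lemma \ref{rigid} gives the cases of equality.

For $2<p\le3$ the two propositions bound the left-hand side of \eqref{goal} by $-\frac p2M^{p-2}(1-Q)J$, where
\[
Q=(p-2)\big(1+(p-1)K\big)\Lambda .
\]
So \eqref{goal} holds whenever $Q<1$, and equality then forces $J=0$, so that Lemma \ref{rigid} applies. With $\Lambda$ from (a) we have $Q<1$ for $p$ close to $2$. This proves Theorem \ref{main}.

Now let $\a<1$, $\w\in\cA$ and $p-2\le\delta:=(1-\a)/4$. By (b),
\[
Q\le\frac{1+\a^2}{1+\a}\cdot\frac{1+(1+\delta)K}2 .
\]
If $K\le4/5$, the second factor is at most $1$, so $Q<1$. If $K>4/5$, then $\a>1/4$. In this case it suffices to have $(1+\a^2)(2+\delta)<2(1+\a)$, which is equivalent to $1+\a^2<8\a$ and hence true.

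The bound $1/20$ is larger than $\delta$ only for $\a>4/5$. For such $\a$ and $p\le2+1/20$, part (c) gives
\[
Q\le\frac9{20}\Big(1+\frac{21}{20}\cdot\frac\pi5\Big)<1 .
\]
Finally, if $\a\le1/8$ and $\kappa>0$, then $p<16/7$, and (b) gives
\[
Q\le\frac27\Big(1+\frac97\cdot\frac\pi8\Big)\frac{130}{63}<0.9 .
\]
\end{proof}

\subsection{Proofs of Theorem \ref{bmo} and Proposition \ref{circle}}\label{sub1}

\begin{proof}[Proof of Theorem \ref{bmo}]
Here $\a$ may be an integer. We have to show that $g=e^{-in_0\theta}F(t,\cdot)$ satisfies $\|g\|_*\le\pi\a$. Let $\beta=\a-n_0\in[-\frac12,\frac12]$. By Lemma \ref{fourier}, $g=\sum g_je^{-ij\theta}$ with $|g_j|\le\a/|j+\beta|$ for $j\ne0$. We have
\[
V_g(\rho e^{i\vartheta})=\sum_{j,k}g_j\ov{g_k}\big(\rho^{|j-k|}-\rho^{|j|+|k|}\big)e^{-i(j-k)\vartheta}.
\]
The bracket is nonnegative, and it vanishes unless $jk>0$. For $jk>0$ the numbers $j+\beta$ and $k+\beta$ have the same sign. Consequently
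\[
V_g(\rho e^{i\vartheta})\le V_b(\rho),\qquad\text{where}\quad b(\theta)=\sum_{j\ne0}\frac\a{j+\beta}\,e^{-ij\theta}.
\]
Up to an additive constant, on $(0,2\pi)$ the function $b$ equals
\[
\frac{\pi\a}{\sin(\pi\beta)}\big(e^{i\beta(\theta-\pi)}-\cos(\pi\beta)\big)\quad(\beta\ne0),\qquad i\a(\theta-\pi)\quad(\beta=0).
\]
Both expressions have modulus at most $\pi\a$. For the first one this follows from $\cos(\beta(\theta-\pi))\ge\cos(\pi\beta)\ge0$. Hence $V_b\le\pi^2\a^2$.

For $\w_0$ the function $g-b$ is constant. Since $b$ has a jump of modulus $2\pi\a$ at $\theta=0$, we get $V_b(\rho)\to\pi^2\a^2$ as $\rho\to1$.
\end{proof}

The next lemma is an instance of the Bellman function estimates on BMO of Slavin and Vasyunin \cite{SV}. Such estimates were carried over to the Poisson kernel by Slavin and Zatitskii \cite{SZ}. We give a direct proof.

\begin{lem}\label{third}
If $g\in L^3(\T)$ is real and $\|g\|_*\le L$, then
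\[
\av{(g-\av g)^3}\le3L\,\av{(g-\av g)^2}.
\]
\end{lem}

\begin{proof}
Mollification does not increase the rotation-invariant seminorm $\|\cdot\|_*$. So we may assume that $g$ is continuous and, enlarging $L$ slightly, that $\|g\|_*<L$. Put $h=P[g]$, $V=V_g$, $\varrho=(L^2-V)^{1/2}$ and
\[
T=P[g^3]-h^3-3hV,\qquad W=2L^3-2\varrho^3 .
\]
The functions $V,T,W$ are continuous in the closed disc and vanish on its boundary. Their Laplacians satisfy $\triangle V=-2|\nabla h|^2$, $\triangle T=-6\nabla h\cdot\nabla V$ and
\[
\triangle W=-6\varrho|\nabla h|^2-\frac3{2\varrho}|\nabla V|^2\le-6|\nabla h||\nabla V|\le\triangle T .
\]
By the maximum principle, $T(0)\le W(0)\le3LV(0)$. This is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{circle}]
Let $x=|F|/M$ and $y=x-1$. Since $V_{|g|}\le V_g$ for every $g$, Theorem \ref{bmo} gives $\|y\|_*\le\pi\a/M=K$. Moreover $m:=\av y\le0$, because $\av{x^2}\le1$. By Lemma \ref{third},
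\[
\av{y^3}=\av{(y-m)^3}+3m\av{(y-m)^2}+m^3\le3K\av{y^2}.
\]
The fourth derivative of $x^p$ is nonpositive for $2\le p\le3$. Taylor's formula and the identity $py=\frac p2(x^2-1)-\frac p2y^2$ therefore give
\[
x^p\le1+\frac p2(x^2-1)+\frac{p(p-2)}2\,y^2+\frac{p(p-1)(p-2)}6\,y^3 .
\]
We average over $\T$, using $\av{x^2-1}=-D/M^2$ and $\av{y^2}=S/M^2$.
\end{proof}

\subsection{Proof of Proposition \ref{stab}}\label{sub2}

We compare $F(t,\cdot)$ with $\zeta\sigma_tF_0(\cdot-\varphi_t)$, where $\zeta$ is any unimodular random variable. This function has modulus $M$, so Parseval's identity gives
\begin{equation}\label{compare}
S(t)\le\sum_na_n^2\,\E|X_n(t)-\zeta y_n(t)|^2 .
\end{equation}
Set
\[
e_n(t)=\E|X_n(t)-y_n(t)|^2,\qquad I_n=\int_{-\infty}^0e^{\kappa t}e_n\,dt,\qquad J_n=\int_{-\infty}^0e^{\kappa t}d_n\,dt .
\]
Then $J=\sum a_n^2J_n$, and \eqref{compare} with $\zeta=1$ gives $\int_{-\infty}^0e^{\kappa t}S\,dt\le\sum a_n^2I_n$.

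The function $X_n$ is Lipschitz, and $X_n'=(n+\a)(Y_n-X_n)$ almost everywhere. Since $e_n-d_n=2|X_n|^2-2\re\ov{X_n}Y_n$, we obtain the key identity
\[
d_n'=(n+\a)(e_n-d_n).
\]
Integration by parts gives $I_n=J_n+(d_n(0)-\kappa J_n)/(n+\a)$. Hence
\begin{equation}\label{IJ}
I_n\le\Big(1+\frac\kappa{\la_n}\Big)J_n\quad(n+\a<0),\qquad I_n\le J_n+\frac{d_n(0)}{\la_n}\quad(n+\a>0).
\end{equation}
It remains to bound the boundary terms $d_n(0)$ of the inner moments. We do this with the help of the outer moments.

\begin{proof}[Proof of (a)]
We have $\kappa\le2+3\a$ and $\la_n\ge1/C$, so the first inequality in \eqref{IJ} gives $I_n\le CJ_n$ for $n+\a<0$.

Let $n+\a>0$, and put $\ell=1/(1+|n|)$, $A=(-\infty,-\ell)$, $B=(-2\ell,0)$, $\eta=\eta_{n,0}$. Then $1/C\le\la_n\ell\le C$, so $\eta(A\cap B)\ge1/C$. For $s\in A$ and $s'\in B$ we average the inequality
\[
\Delta_n(s,s')\le2\Delta_n(s,s'')+2\Delta_n(s'',s')
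\]
over $s''\in A\cap B$. Together with \eqref{dn}, this gives
\begin{equation}\label{split}
d_n(0)\le C\iint_{A\times A}\Delta_n\,d\eta\,d\eta+C\ell^{-2}\iint_{B\times B}\Delta_n\,ds\,ds'.
\end{equation}
For $-\ell<t<0$ we have $\eta\le\eta_{n,t}$ on $A$. So the first integral is at most $2d_n(t)$ for all such $t$, and hence at most $CJ_n/\ell$.

Suppose that $k>\a$ is an integer with $1/C\le\la_{-k}\ell\le C$. For $-3\ell<t<-2\ell$ the density of $\eta_{-k,t}$ on $B$ is at least $1/(C\ell)$. Therefore
\[
\ell^{-2}\iint_{B\times B}\Delta_k\,ds\,ds'\le C\inf_{-3\ell<t<-2\ell}d_{-k}(t)\le CJ_{-k}/\ell .
\]
If $n>\a$, we take $k=n$ and obtain $d_n(0)/\la_n\le C(J_n+J_{-n})$. For the finitely many $n$ with $|n|<\a$, we use \eqref{modes} and take $k=N+1$ and $k=N+2$. This gives $d_n(0)/\la_n\le C(J_n+J_{-N-1}+J_{-N-2})$. Since $a_n^2\le a_{-n}^2$ for $n>\a$, summation yields $\sum a_n^2I_n\le CJ$.
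\end{proof}

\begin{proof}[Proof of (b)]
Now $I_0=J_0=0$, and $\kappa\le2\a$ because $p\ge2$. Fix $n\ge1$ and write $\la=n+\a$, $\mu=n-\a$. Then $2\mu+\kappa\le\la+\mu$, so by \eqref{dn}
\begin{align*}
J_{-n}&=\frac{\mu^2}2\iint_{\R^2}\Delta_n\,e^{-\mu(s+s')}\int_{-\infty}^{\min(s,s',0)}e^{(2\mu+\kappa)t}\,dt\,ds\,ds'\\
&\ge\frac{\mu^2}{\la+\mu}\iint_{s<\min(s',0)}\Delta_n\,e^{\la s-\mu s'}\,ds\,ds'.
\end{align*}
In the region $s<s'<0$ we have $e^{\la s-\mu s'}\ge e^{\la(s+s')}$, so this region contributes at least $d_n(0)/\la^2$ to the last integral. The region $s<0<s'$ contributes
\[
\frac1{\la\mu}\iint\Delta_n\,d\eta_{n,0}\,d\eta_{-n,0}\ge\frac{2-2|X_n(0)|}{\la\mu}\ge\frac{d_n(0)}{\la\mu}.
\]
Adding the two, we get $J_{-n}\ge\mu\la^{-2}d_n(0)$. Thus \eqref{IJ} gives
\begin{equation}\label{pair}
a_n^2I_n\le a_n^2J_n+\frac{n-\a}{n+\a}\,a_{-n}^2J_{-n},\qquad I_{-n}\le\frac{n+\a}{n-\a}\,J_{-n}.
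\end{equation}
The sum $\frac{n-\a}{n+\a}+\frac{n+\a}{n-\a}$ is largest for $n=1$, where it equals $2(1+\a^2)/(1-\a^2)$.
\end{proof}

\begin{proof}[Proof of (c)]
Let $\e=1-\a\le1/5$. In \eqref{compare} choose $\zeta$ so that $X_{-1}=|X_{-1}|\,\zeta y_{-1}$. Then
\[
|X_{-1}-\zeta y_{-1}|^2=(1-|X_{-1}|)^2\le d_{-1},\qquad\E|1-\zeta|^2\le2e_{-1}+2d_{-1}.
\]
Moreover,
\[
\sum_{n\ne-1}a_n^2=\a^2\sum_{j\ne0}\frac1{(j-\e)^2}\le\a^2\frac{\pi^2}6\Big(\frac{25}{16}+1\Big)\le4.3\,\e^2a_{-1}^2 .
\]
For $n\ne-1$ we use $\E|X_n-\zeta y_n|^2\le2e_n+2\E|1-\zeta|^2$, and obtain
\[
S\le a_{-1}^2d_{-1}+2\sum_{n\ne-1}a_n^2e_n+17.2\,\e^2a_{-1}^2(e_{-1}+d_{-1}).
\]
We integrate against $e^{\kappa t}$ and apply \eqref{pair}, which in particular gives $I_{-1}+J_{-1}\le2J_{-1}/\e$. The resulting coefficient of $a_{-1}^2J_{-1}$ is at most $1+\frac29+34.4\,\e<9$. Every other $a_n^2J_n$ has coefficient at most $2(3+\frac13)<9$.
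\end{proof}

\section{Counterexamples}\label{sec4}

\subsection{Two half-lines}

Let $\w\in\cA$ be carried by the positive half-line inside the unit disc and by the negative half-line outside it. For $t\le0$ we have
\begin{equation}\label{two}
X_n(t)=1\quad(n+\a>0),\qquad X_n(t)=1-e^{\la_nt}+(-1)^ne^{\la_nt}\quad(n+\a<0).
\end{equation}

\begin{rem}\label{circles}
Here $|X_n(0)|=1$ for all $n$, so $\av{|F(0,\cdot)|^2}=M^2$. The part $\sum_{n+\a>0}a_ne^{-in\theta}$ of $F(0,\cdot)$ has a logarithmic singularity at $\theta=0$, while the remaining part is bounded near that point. Thus $|F(0,\cdot)|$ is not constant, and $\av{|F(0,\cdot)|^p}>M^p$ for every $p>2$ and every non-integer $\a$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{false}(b)]
Take $\a=N+\frac12$ with $N$ even, so that $M=\pi\a$. By \eqref{two}, the function $G=e^{-iN\theta}F/\a$ does not depend on $N$ for $t\le0$. By the Hausdorff--Young inequality, $\av{|G(t,\cdot)|^p}$ is bounded and continuous in $t\le0$. As $N\to\infty$ we have $\kappa\to\infty$, and so
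\[
\kappa\int_{-\infty}^0e^{\kappa t}\av{|G(t,\cdot)|^p}\,dt\longrightarrow\av{|G(0,\cdot)|^p}>\pi^p,
\]
by Remark \ref{circles}. Hence \eqref{goal} fails for large even $N$.
\end{proof}

\subsection{Bending the half-line near the boundary}

\begin{proof}[Proof of Theorem \ref{false}(a)]
Let $R$ be large, let $\gamma=\frac{3\pi}4-\pi\a$, and put
\[
\Phi(w)=e^{i\gamma}\big(\log(w+i)-\log(w+iR)\big),\qquad\im w\ge0 .
\]
The function $h=\re\Phi|_\R$ is smooth and bounded. For small $\delta>0$ let $\w\in\cA$ be carried by the curve $\varphi_s=\delta^2h(s/\delta)$.

The function $\Theta(x)=x^p-1-\frac p2(x^2-1)$ is nonnegative for $x\ge0$, and $\Theta(x)\sim\frac{p(p-2)}2(x-1)^2$ as $x\to1$. The left-hand side of \eqref{goal} equals
\begin{equation}\label{gainloss}
M^{p-2}\left(M^2\int_{-\infty}^0e^{\kappa t}\av{\Theta(|F|/M)}\,dt-\frac p2J\right).
\end{equation}
We estimate both terms as $\delta\to0$ with $R$ fixed, and then let $R\to\infty$.

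\smallskip
{\it Step 1: the first term.} Fix $w=x+iy$ with $y\ne0$. By \eqref{kernel},
\[
\frac{F(\delta x,\delta y)-F_0(\delta y)}\delta=\a\int_\R e^{\a\delta(s-x)}\Big[\Psi\big(\delta(s-w)+i\delta^2h(s)\big)-\Psi\big(\delta(s-w)\big)\Big]ds .
\]
We have $\xi^2\Psi'(\xi)\to1$ as $\xi\to0$, and $e^{\a\re\xi}|\Psi'(\xi)|\le C|\xi|^{-2}$ for $|\im\xi|\le1$. By dominated convergence, the quotient tends to $i\a\int h(s)(s-w)^{-2}ds$. By Cauchy's formula this limit is $-\pi\a\Phi'(w)$ for $y>0$ and $\pi\a\ov{\Phi'(\ov w)}$ for $y<0$. By \eqref{F0}, $F_0(\delta y)$ tends to $\pi\a e^{\mp i\pi\a}/\sin(\pi\a)$ for $\pm y>0$. In both cases
\[
\delta^{-2}\big(|F(\delta x,\delta y)|-M\big)^2\longrightarrow\pi^2\a^2\big(\re e^{i\pi\a}\Phi'(x+i|y|)\big)^2 .
\]
Fatou's lemma now gives
\begin{equation}\label{gain}
\liminf_{\delta\to0}\delta^{-4}M^2\int_{-\infty}^0e^{\kappa t}\av{\Theta(|F|/M)}\,dt\ge\frac{p\a^2}2\,(p-2)\pi\,\mathcal G,
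\end{equation}
where
\[
\mathcal G=\iint_{x<0<y}\big(\re e^{i\pi\a}\Phi'(x+iy)\big)^2\,dx\,dy .
\]

{\it Step 2: the second term.} We have $\Delta_n(s,s')\le n^2(\varphi_s-\varphi_{s'})^2$ and $a_n^2\la_n^2=\a^2$. So \eqref{dn} gives
\[
D(t)\le\frac{\a^2}2\sum_\pm\iint_{\pm(t-s)>0,\ \pm(t-s')>0}(\varphi_s-\varphi_{s'})^2\,q_\pm(|s+s'-2t|)\,ds\,ds',
\]
where $q_\pm(L)=\sum_{\pm(n+\a)>0}n^2e^{-\la_nL}$. The functions $L^3q_\pm(L)$ are bounded and tend to $2$ as $L\to0$. We rescale $t,s,s'$ by $\delta$ and use dominated convergence to get
\begin{equation}\label{loss}
\limsup_{\delta\to0}\delta^{-4}J\le\a^2\mathcal D,\qquad\mathcal D=\int_{-\infty}^0\iint_{(s-t)(s'-t)>0}\frac{(h(s)-h(s'))^2}{|s+s'-2t|^3}\,ds\,ds'\,dt .
\end{equation}
The finiteness of $\mathcal D$ is shown in the next step.

\smallskip
{\it Step 3: asymptotics in $R$.} In the upper half-plane, the function
\[
\Phi'(w)-e^{i\gamma}w^{-1}\chi_{\{1<|w|<R\}}
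\]
is bounded in modulus by $2$ for $|w|<1$, by $|w|^{-2}+R^{-1}$ for $1<|w|<R$, and by $R|w|^{-2}$ for $|w|>R$. Its $L^2$ norm is therefore $O(1)$. Since $\int_{\pi/2}^\pi\cos^2(\frac{3\pi}4-\vartheta)\,d\vartheta=\frac{\pi+2}4$, we obtain
\[
\mathcal G=\frac{\pi+2}4\ln R+O(\sqrt{\ln R}).
\]
In the same way, Douglas' formula for the Dirichlet integral gives
\[
[h]^2:=\iint_{\R^2}\frac{(h(s)-h(s'))^2}{(s-s')^2}\,ds\,ds'=2\pi\int_{\im w>0}|\Phi'|^2=2\pi^2\ln R+O(\sqrt{\ln R}).
\]
Integrating in $t$ in \eqref{loss}, we find
\[
\mathcal D=\frac14[h]^2+\frac14\left(\iint_{s,s'<0}-\iint_{s,s'>0}\right)(h(s)-h(s'))^2\Big(\frac1{(s-s')^2}-\frac1{(s+s')^2}\Big)ds\,ds'.
\]
Let $h_e$ and $h_o$ be the even and odd parts of $h$. The second summand equals
\[
-\iint_{s,s'>0}(h_e(s)-h_e(s'))(h_o(s)-h_o(s'))\Big(\frac1{(s-s')^2}-\frac1{(s+s')^2}\Big)ds\,ds',
\]
so its modulus is at most $[h_e][h_o]$. Here $[h_e]\le[h]=O(\sqrt{\ln R})$, and
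\[
h_o(s)=\sin\gamma\,\big(\arctan s-\arctan(s/R)\big).
\]
Only $s,s'>0$ occur in the integral, so both seminorms may be taken over the positive quadrant. This seminorm is dilation invariant. It is finite for $\arctan$, because
\[
|\arctan s-\arctan s'|\le\frac{2|s-s'|}{(1+s)(1+s')},\qquad s,s'>0 .
\]
Hence the factor coming from $h_o$ is $O(1)$, and
\[
\mathcal D=\frac{\pi^2}2\ln R+O(\sqrt{\ln R}).
\]

The condition $p>p_*$ means exactly that $(p-2)\pi\frac{\pi+2}4>\frac{\pi^2}2$. We may thus fix $R$ with $(p-2)\pi\mathcal G>\mathcal D$. By \eqref{gain} and \eqref{loss}, the quantity \eqref{gainloss} is positive for small $\delta$.
\end{proof}

\section{Applications to spirals of vorticity}

\subsection{Kaden spirals}

Let $0<\a<2$, $\a\ne1$. At time $\tau>0$ the Kaden spiral is the measure in $\cA$, with $c=1$, carried by the curve $\varphi_s=\frac\tau{2\pi}e^{-(2-\a)s}$, see \cite[Section 4]{COPS}. Let $v^\tau$ be its velocity, and let $v^0$ and $v^\infty$ be the velocities of $\w_0$ and $\w_\infty$. The limits below were obtained in \cite{COPS} for $p=2$ and $\a<1$.

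\begin{cor}
Let $p\ge1$ and $\kappa>0$. Then $v^\tau\to v^0$ as $\tau\to0$ and $v^\tau\to v^\infty$ as $\tau\to\infty$, in $L^p_{loc}$. If $p$ is as in Theorem \ref{main} or Theorem \ref{explicit}, then for all $r,\tau>0$
\[
\|v^\infty\|_{L^p(B(0,r))}\le\|v^\tau\|_{L^p(B(0,r))}<\|v^0\|_{L^p(B(0,r))}.
\]
\end{cor}

\begin{proof}
As $\tau\to0$ we have $X_n(t)\to1$ by dominated convergence. As $\tau\to\infty$ we have $X_n(t)\to0$ for $n\ne0$, by the Riemann--Lebesgue lemma in the variable $e^{-(2-\a)s}$. Since $(a_n)\in\ell^q$ for all $q>1$, the Hausdorff--Young inequality shows that $F(t,\cdot)$ converges in $L^p(\T)$, boundedly in $t$. Now apply \eqref{polar} to the difference of the velocities. The inequalities follow from the two theorems.
\end{proof}

\subsection{Integer exponents and Prandtl spirals}

For Prandtl spirals $\a=2$, and the Biot--Savart integral diverges. Their velocity was constructed in \cite{CKO}, and its uniqueness is studied in \cite{CKK}. For the whole class $\cB$ with integer $\a$, the sharp energy bound contains a logarithm.

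\begin{prop}
Let $\a$ be a positive integer and $\w\in\cB$. Then
\[
\int_{B(0,r)}|v|^2\,dx\le\frac{c^2\a}{4\pi}\,r^{2\a}\left(\frac{\pi^2}3+\frac1{4\a^2}+\Big(\ln r-\frac1{2\a}\Big)^2\right),\qquad r>0,
\]
with equality for $\w_0$. No divergence-free field with vorticity $\w_0$ has energy $O(r^{2\a})$ in $B(0,r)$, either as $r\to0$ or as $r\to\infty$.
\end{prop}

\begin{proof}
By Lemma \ref{fourier},
\[
\av{|F(t,\cdot)|^2}\le\a^2\sum_{j\ne0}j^{-2}+\a^2t^2=\a^2\Big(\frac{\pi^2}3+t^2\Big),
\]
with equality for $\w_0$. We insert this into \eqref{polar}. Any other divergence-free field with vorticity $\w_0$ differs from $v$ by the conjugate of an entire function. This changes the coefficient $\a t$ of $e^{i\a\theta}$ in $F$ only by a constant. So the energy is at least a positive multiple of $r^{2\a}\ln^2r$ when $|\ln r|$ is large.
\end{proof}

\end{document}
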